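# Bloch's and Koebe's theorems for slice regular functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Bloch–Landau theorem for arbitrary slice regular functions on the unit ball of the quaternions or octonions. This solves a problem stated by Bisi and Stoppato. We also prove covering, growth and coefficient bounds for all injective slice regular functions, without assuming that a slice is preserved or that the function is starlike.

## 1. Introduction

Let $V=\mathbb H$ or $\mathbb O$, with open unit ball $\mathbb B$ and sphere of imaginary units $\mathbb S$. Let $\mathbb D\subset\mathbb C$ be the unit disc and $\mathbb D^+$ its open upper half. The slice regular functions on $\mathbb B$, in the sense of Gentili and Struppa, are the convergent series
$$f(q)=\sum_{n\ge0}q^na_n,\qquad a_n\in V .$$
The slice derivative is $f'(q)=\sum nq^{n-1}a_n$.

### The Bloch–Landau problem

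A holomorphic function on $\mathbb D$ with $|f'(0)|=1$ is injective on some disc whose image contains a disc of universal radius. The usual proofs move the base point by composition. Composition does not preserve slice regularity, and the best previous quaternionic results either change the function or restrict it.

- Della Rocchetta, Gentili and Sarfatti [3] found a universal open set in the image of some *regular translation* of $f$.
- Xu and Wang [11] found a ball of radius $5/2-\sqrt6$ in the image of some *regular rotation* $\sum q^nu^na_n$. They treated $f$ itself under normalizations such as $\sup(1-|q|^2)|f'(q)|=f'(0)=1$.
- Xu and Ren [10] treated functions with convex image.
- Bisi and Stoppato [1] proved Landau's theorem for bounded functions, where the radius depends on the bound. They state in their introduction that a full-fledged quaternionic Bloch–Landau theorem is an open problem.

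**Theorem A.** *Let $f:\mathbb B\to V$ be slice regular with $|f'(0)|=1$. There is a Euclidean ball $\Omega\subset\mathbb B$ such that $f$ is injective on $\Omega$ and $f(\Omega)$ contains a Euclidean ball of radius $1/1500$.*

### Injective functions

Let $\mathcal S$ be the class of injective slice regular functions $f(q)=q+\sum_{n\ge2}q^na_n$ on $\mathbb B$. Sharp Koebe and Bieberbach estimates are known for functions that preserve a slice [5, 8, 9], and under starlikeness or close-to-convexity assumptions [7, 10]. For the whole class $\mathcal S$, to my knowledge, no covering radius, growth bound or bound on $|a_2|$ was known.

**Theorem B.** *There is an absolute constant $C$ such that every $f\in\mathcal S$ satisfies:*

1. *$|a_2|\le3$, and $f(\mathbb B)$ contains the ball $\{|p|<1/6\}$;*
2. *$|q|/6\le|f(q)|\le C|q|/(1-|q|)^3$ for all $q\in\mathbb B$;*
3. *$|a_n|\le Cn^2$ for all $n$.*

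*Moreover, $\mathcal S$ is compact for locally uniform convergence.*

The classical theory does not carry over verbatim. Ren and Wang's distortion theorem [8] for slice-preserving functions includes the inequality
$$|qf'(q)*f^{-*}(q)|\le\frac{1+|q|}{1-|q|},$$
where $*$ is the regular product. Part (a) below shows that this fails on $\mathcal S$, even up to a constant factor.

**Theorem C.** *Let $V=\mathbb H$.*

*(a) There is $f\in\mathcal S$ with $\max_{|q|=r}|qf'(q)*f^{-*}(q)|\ge(1-r^2)^{-2}$ for $0<r<1$.*

*(b) There is a function $f(q)=q+\sum_{n\ge2}q^na_n$ that is injective on every slice $\mathbb B\cap(\mathbb R+\mathbb RI)$ and has $|a_n|>n$ for every $n\ge2$.*

The constants in Theorems A and B are not claimed to be sharp. In particular, I do not decide whether $|a_n|\le n$ holds on $\mathcal S$. The function in (b) is not injective on $\mathbb B$.

### Method

Our setup resembles that of Dou, Ren and Sabadini [4]. They regard the target as a real vector space with a family of complex structures $I$, and relate the slices through the kernels of the linear maps $(1,I)$. In our setting these kernels sweep out the null cone of a quadratic form. Theorem A follows by polarizing this form near a point where a weighted imaginary part of the stem function is maximal. Theorem B follows from a description of injectivity by a zero count for scalar holomorphic functions.

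## 2. Kernels and the null cone

Let $V_{\mathbb C}=V\oplus iV$, where $i$ is a new scalar unit. Quaternion units are written $\mathbf i,\mathbf j,\mathbf k$. Extend the Euclidean inner product of $V$ to a complex *bilinear* form $X\cdot Y$. For $X=A+iB$ write $\operatorname{Im}X=B$ and $|X|^2=|A|^2+|B|^2$, and put
$$Q(X)=X\cdot X=|A|^2-|B|^2+2i\,A\cdot B,\qquad \pi_IX=A+IB\quad(I\in\mathbb S).$$
Thus $\pi_I$ is the map $(1,I)$ of [4]. We have $|X\cdot Y|\le|X||Y|$ and $|\pi_IX|\le\sqrt2|X|$.

Each map $b\mapsto Ib$ is an orthogonal complex structure on $V$, and $|Ib-Jb|=|I-J||b|$. For $b\neq0$, the map $I\mapsto Ib$ is a bijection from $\mathbb S$ onto $\{a:a\perp b,\ |a|=|b|\}$. Therefore
$$\bigcup_{I\in\mathbb S}\ker\pi_I=\{Q=0\}.\tag{1}$$

The *stem function* [6] of $f$ is
$$F(z)=\sum z^na_n=A(z)+iB(z),\qquad z\in\mathbb D .$$
It satisfies $f(x+yI)=\pi_IF(x+iy)$ and
$$B(re^{i\theta})=\sum_{n\geq1} a_nr^n\sin n\theta .\tag{2}$$
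By (1), for $c\in V$,
$$c\in f(x+y\mathbb S)\iff Q(F(x+iy)-c)=0.\tag{3}$$
This is the standard criterion for zeros, used in this form by Bisi and Winkelmann [2]. It applies equally to Laurent series with coefficients in $V$.

## 3. Proof of Theorem A

We assume that $F$ is holomorphic near $\overline{\mathbb D}$ and obtain the radius $1/1401$. The general case follows by applying this to $f(rq)/r$ with $r=0.99$.

**Step 1: the base point.** In the manner of Landau's classical argument, let
$$M=\max_{\overline{\mathbb D}}\,(1-|z|)|B(z)|.$$
By (2),
$$\frac{a_1}{2}=\frac1\pi\int_0^{2\pi}B(e^{i\theta}/2)\sin\theta\,d\theta .$$
So $\max_{|z|=1/2}|B|\ge\pi/8$, and $M\ge\pi/16$.

Since $B(\bar z)=-B(z)$, the maximum is attained at some $z_1=x_1+iy_1\in\mathbb D^+$. Put $d=1-|z_1|$ and $b=|B(z_1)|$, so that $bd=M$. Define
$$\Phi(\zeta)=\frac{F(z_1+d\zeta)}b=\sum_{k\ge0}c_k\zeta^k,\qquad \beta=\operatorname{Im}c_0,\qquad \mu=|c_1|.$$
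Here $|\beta|=1$.

The point $z_1$ is critical for $(1-|z|)|B(z)|$. Hence the gradient of $|\operatorname{Im}\Phi|$ at $0$ has length $1$. This gradient equals that of $\operatorname{Im}(\beta\cdot\Phi)$, so
$$|\beta\cdot c_1|=1.\tag{4}$$

By maximality, $|\operatorname{Im}\Phi|\le2$ on $|\zeta|=1/2$. Parseval's identity gives $1+\frac12\sum_{k\ge1}4^{-k}|c_k|^2\le4$. Thus
$$\sum_{k\ge1}4^{-k}|c_k|^2\le6,\qquad 1\le\mu<4.9 .$$
By Cauchy–Schwarz, for $|\zeta|\le1/6$ we have
$$|\Phi(\zeta)-c_0|^2\le6\sum_{k\ge1}9^{-k}<1 .$$
So $\operatorname{Im}\Phi\ne0$ there. As $B$ vanishes on the real axis, it follows that $y_1>d/6$. Similarly, for $|\zeta|\le1/50$,
$$|\Phi'(\zeta)-c_1|^2\le6\sum_{k\ge2}k^24^k|\zeta|^{2k-2}\le\frac{384|\zeta|^2}{1-9|\zeta|^2}\le(20|\zeta|)^2.\tag{5}$$

**Step 2: the slice.** Write $c_1=(\beta\cdot c_1)\beta+v'+iv''$ with $v',v''\in V$ orthogonal to $\beta$. By (4), $|v'|^2+|v''|^2=\mu^2-1$.

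Take a unit vector $\omega\perp\beta$ parallel to the longer of $v',v''$, choosing it arbitrarily if both vanish. Then $|\omega\cdot c_1|^2\ge(\mu^2-1)/2$. By the parallelogram law, we can choose the sign of $\omega$ so that $N_1=\omega+i\beta$ satisfies
$$|N_1\cdot c_1|\ge\sqrt{1+\frac{\mu^2-1}2}\ge\frac{1+\mu}2.\tag{6}$$
Define $I_1\in\mathbb S$ by $I_1\beta=-\omega$, and set
$$q_1=x_1+y_1I_1,\qquad\Omega=\{q:|q-q_1|<d/50\}\subset\mathbb B .$$

Write a point of $\overline\Omega$ as $q=x+yI$ with $y\ge0$, and put $x+iy=z_1+d\zeta$. Then
$$|q-q_1|^2=d^2|\zeta|^2+yy_1|I-I_1|^2 .$$
It follows in turn that $|\zeta|\le1/50$, that $y>d(\frac16-\frac1{50})$, and that $|I-I_1|<0.13$. Put
$$N(q)=\Phi(\zeta)-f(q)/b=-I\operatorname{Im}\Phi(\zeta)+i\operatorname{Im}\Phi(\zeta).$$
Then $N(q)\in\ker\pi_I$ and $N(q_1)=N_1$. By (5),
$$|N(q)-N_1|\le|I-I_1|+\sqrt2\,|\Phi(\zeta)-c_0|\le0.13+\frac{\sqrt2(\mu+0.4)}{50}<0.28.\tag{7}$$

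**Step 3: injectivity.** Let $q,q'\in\overline\Omega$ have coordinates $(\zeta,I)$ and $(\zeta',I')$. Put
$$\Delta=\frac{f(q)-f(q')}b,\qquad \widetilde N=\frac{N(q)+N(q')}2,\qquad W=\int_0^1\Phi'\big(\zeta'+t(\zeta-\zeta')\big)\,dt.$$
By (1), $Q(N(q))=Q(N(q'))=0$. Subtracting gives $\widetilde N\cdot(N(q)-N(q'))=0$, that is,
$$(\zeta-\zeta')\,\widetilde N\cdot W=\widetilde N\cdot\Delta.\tag{8}$$
By (5), $|W-c_1|\le0.4$. So (6) and (7) give
$$|\widetilde N\cdot W|\ge\frac{1+\mu}2-0.4\sqrt2-0.28(\mu+0.4)\ge0.22\mu-0.18>0 .$$
If $f(q)=f(q')$, then (8) forces $\zeta=\zeta'$. Since $\operatorname{Im}\Phi(\zeta)\neq0$, also $I=I'$. Hence $f$ is injective on $\overline\Omega$.

**Step 4: covering.** Take $q'=q_1$. Now $|W-c_1|\le0.2$ and $|\widetilde N-N_1|\le0.14$, so
$$|\widetilde N\cdot W|\ge\frac{1+\mu}2-0.2\sqrt2-0.14(\mu+0.2)\ge0.36(\mu+0.2).$$
Since $\Delta\in V$ and $\omega,\beta$ are orthonormal, $|\widetilde N\cdot\Delta|\le1.14|\Delta|$. By (8), both $|\zeta|$ and $|\zeta W|$ are at most $3.17|\Delta|$.

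From $\Delta=\pi_I(\zeta W)+(I-I_1)\beta$ we get
$$|I-I_1|\le(1+3.17\sqrt2)|\Delta|\le5.5|\Delta|.$$
As $d+y_1\le1$, it follows that
$$|q-q_1|\le d|\zeta|+y_1|I-I_1|\le5.5|\Delta|.$$
For $q\in\partial\Omega$ this yields
$$|f(q)-f(q_1)|\ge\frac{bd}{275}\ge\frac\pi{4400}>\frac1{1401}.$$
By invariance of domain, $f(\Omega)$ is open, and its boundary lies in $f(\partial\Omega)$. So it contains the ball of radius $1/1401$ about $f(q_1)$. ∎

## 4. Injectivity as a zero count

From now on zeros are counted with multiplicity.

**Lemma 1.** *For a nonconstant slice regular $f$ on $\mathbb B$, the following are equivalent.*

*(i) $f$ is injective.*

*(ii) For all $c\in V$ and $t\ge0$, the function $Q(F-c)+t$ has at most two zeros in $\mathbb D$.*

*(iii) For all $c\in V$, the function $Q(F-c)$ has at most two zeros in $\mathbb D$.*

*Proof.* On the real axis, $Q(F-c)+t=|f-c|^2+t$. So this function is not identically zero, and its zeros are symmetric under conjugation.

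(i)⇒(ii). Suppose it has at least three zeros. After increasing $t$ slightly, we have $t>0$ and at least three *distinct* zeros. None is real, so there are two distinct zeros $z,w\in\mathbb D^+$.

Consider the following conditions on $p\in V$:
$$\operatorname{Im}Q(F(z)-p)=0,\qquad Q(F(z)-p)=Q(F(w)-p).$$
The terms $|p|^2$ drop out, so these are three real affine equations. They hold at $p=c$. Since $\dim V\ge4$, they hold on a line through $c$.

On this line the common value of $Q(F(z)-p)$ and $Q(F(w)-p)$ is real. It equals $-t<0$ at $c$ and tends to $+\infty$, so it vanishes at some $p$. By (3), $f$ takes the value $p$ on two disjoint spheres, contradicting (i).

(ii)⇒(iii) is trivial.

(iii)⇒(i). Suppose $f(q)=f(q')=c$ with $q\ne q'$. Let $z,z'$ be the corresponding points of $\mathbb D$ with nonnegative imaginary part. Both are zeros of $Q(F-c)$. Nonreal zeros come in conjugate pairs. A zero at which $F=c$, in particular a real zero, is at least double.

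Thus $z\ne z'$ gives at least four zeros. If $z=z'$, then $z$ is nonreal and $B(z)=0$. So $F(z)=c$, which again gives at least four zeros. ∎

In particular, for $f\in\mathcal S$ the function $Q(F)=z^2+\cdots$ vanishes only at the origin.

## 5. The covering theorem

Let $f\in\mathcal S$ and put
$$G=\frac F{Q(F)}=\frac1z+b_0+b_1z+\cdots,\qquad b_0=a_2-2(a_2\cdot1).$$
The coefficients lie in $V$, and $|b_0|=|a_2|$. Define $g(x+yI)=\pi_IG(x+iy)$ on $\mathbb B\setminus\{0\}$, and let
$$R(r)=\max_{|q|=r}|g(q)-b_0|.$$
For $c\in V$ we have
$$Q(G-c)=\frac{1-2c\cdot F+|c|^2Q(F)}{Q(F)}.\tag{9}$$
If $c\neq0$, the numerator equals $|c|^2Q(F-c^*)$, where $c^*=c/|c|^2$. By Lemma 1, $Q(G-c)$ has at most two zeros in $\mathbb D$. Its only pole is a double pole at $0$.

Suppose $|c-b_0|>R(r)$. By (3), $Q(G-c)$ has no zero on $|z|=r$. The set of such $c$ is connected, and the winding number along $|z|=r$ is $0$ when $|c|$ is large. Hence $Q(G-c)$ has two zeros in $|z|<r$, and therefore none elsewhere. This has two consequences.

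- The function $g$ does not take the value $c$ on $|q|\geq r$. So $R$ is nonincreasing.
- If $c=0$, or $c=p^*$ with $p\notin f(\mathbb B)$, then (9) has no zeros. So for these $c$,
$$|c-b_0|\le R(r)\qquad(0<r<1).\tag{10}$$

We claim that $R(r)\le3/r$. The proof is a boundary Schwarz lemma argument.

Let $R=R(r)$ be attained at $q_0=x_0+y_0I$. Put $z_0=x_0+iy_0$ and $\nu=(g(q_0)-b_0)/R$, and define
$$\lambda(z)=(G(z)-b_0)\cdot(\nu+iI\nu).$$
The vectors $\nu,I\nu$ are orthonormal, and
$$X\cdot(\nu+iI\nu)=(\pi_IX)\cdot\nu+i\,(\pi_IX)\cdot I\nu .$$
Hence $|\lambda(z)|\le R(|z|)$ and $\lambda(z_0)=R$. Also $\lambda(z)=\gamma/z+O(z)$ with $|\gamma|\le1$.

The function $\psi(\zeta)=\zeta\lambda(z_0\zeta)/R$ is holomorphic near $\overline{\mathbb D}$ and satisfies
$$|\psi|\le1\text{ on }\overline{\mathbb D},\qquad\psi(1)=1,\qquad\psi'(0)=0,\qquad|\psi(0)|\le\frac1{rR}.$$
The first two properties show that $\psi'(1)$ is real and nonnegative. Since $R(\cdot)$ is nonincreasing, $|\psi(t)|\le t$ for $t$ slightly larger than $1$. Thus $\psi'(1)\le1$.

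Suppose that $\alpha=\psi(0)$ has $|\alpha|<1/3$. The function $\varphi=(\psi-\alpha)/(1-\bar\alpha\psi)$ vanishes to second order at $0$. So $|\varphi(\zeta)|\le|\zeta|^2$, while $|\varphi(1)|=1$. This gives
$$2\le|\varphi'(1)|=\frac{1-|\alpha|^2}{|1-\alpha|^2}\,\psi'(1)\le\frac{1+|\alpha|}{1-|\alpha|}<2,$$
a contradiction. Hence $1/(rR)\ge1/3$, as claimed.

Let $r\to1$ in (10). Taking $c=0$ gives $|a_2|\le3$. For $p\notin f(\mathbb B)$ we then get $1/|p|=|p^*|\le6$. This proves Theorem B(1).

If $|q|=r\in(0,1)$, the function $f(r\,\cdot)/r\in\mathcal S$ omits the value $f(q)/r$. Hence $|f(q)|\ge|q|/6$, which is the lower bound in B(2).

## 6. Growth and compactness

We first bound $Q(F)$ by Ahlfors' length–area method.

**Lemma 2.** *For $f\in\mathcal S$ and $z\in\mathbb D$,*
$$|Q(F(z))|\le e^{6\pi}\left(\frac{1+|z|}{1-|z|}\right)^6 .$$

*Proof.* Put $P=Q(F)$ and $u=\log|P|$. Fix $z_0$ with $T=u(z_0)>0$.

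No regular level curve $\{u=s\}$ with $s>0$ is closed. Indeed, $\sqrt P=z+\cdots$ is holomorphic on $\mathbb D$ with a single simple zero. It would map the interior of a closed level curve conformally onto the disc of radius $e^{s/2}>1$. The inverse map would violate the Schwarz lemma.

Transfer $u$ conformally to the strip $|\operatorname{Im}w|<\pi/2$, sending $0$ to $0$ and $z_0$ to $\xi=\log\frac{1+|z_0|}{1-|z_0|}$. Let $\mathcal R$ be the part of the strip where $-\pi/2<\operatorname{Re}w<\xi+\pi/2$.

For each regular value $s\in(0,T)$, some component $\gamma_s$ of $\{u=s\}$ meets $[0,\xi]$. Both its ends leave every compact subset of the strip. So $\gamma_s\cap\mathcal R$ has length at least $\pi$.

Along $\gamma_s$, the argument of $P$ is strictly monotone with speed $|\nabla u|$. By Lemma 1(ii), $P$ takes the value $-e^s$ at most twice. Hence $\int_{\gamma_s}|\nabla u|\,|dw|\le6\pi$. By Cauchy–Schwarz,
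$$\pi^2\le6\pi\int_{\gamma_s\cap\mathcal R}\frac{|dw|}{|\nabla u|}.$$
Integrate over $s$ and use the coarea formula:
$$\pi^2T\le6\pi\operatorname{area}(\mathcal R)=6\pi^2(\xi+\pi).$$
This is the assertion. ∎

A bound on $Q(F)$ does not control $F$ near the null cone. The next lemma deals with that case.

**Lemma 3.** *Let $\Phi:\{\operatorname{Re}\zeta>0\}\to V_{\mathbb C}$ be holomorphic, with $Q(\Phi)=0$ and $|\Phi(\zeta)|\le(\operatorname{Re}\zeta)^{-3}$. Suppose that $1-v\cdot\Phi$ has at most one zero for every $v\in V$. Then $\Phi\equiv0$.*

*Proof.* Suppose not, and let $u=\log|\Phi|$, a subharmonic function.

Let $v$ be a standard Gaussian vector in $V$. Because $Q(\Phi)=0$, the variable $v\cdot\Phi(\zeta)$ is distributed as $|\Phi(\zeta)|Z$, where $Z$ is rotation invariant and $\Pr(|Z|>t)=e^{-t^2}$. For $s\in\mathbb R$, averaging first over the argument of $Z$ gives
$$\mathbb E\log|1-e^sv\cdot\Phi|=\chi(u+s),\qquad\text{where }\chi(x)=\mathbb E\log^+(e^x|Z|).$$
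Note that $\chi'(x)=\exp(-e^{-2x})$ is positive and increasing.

The Laplacian of each function $\log|1-e^sv\cdot\Phi|$ is a positive measure of mass at most $2\pi$. The same is true of $\chi(u+s)$ by Fubini's theorem, which applies because $\mathbb E\big|\log|1-aZ|\big|$ is locally bounded in $a$. Away from the zeros of $\Phi$, the Laplacian of $\chi(u+s)$ is at least $\chi''(u+s)|\nabla u|^2$. Integrating over $0\le s\le L$ gives
$$\iint\big(\chi'(u+L)-\chi'(u)\big)|\nabla u|^2\le2\pi L .$$
On $E_L=\{2-L<u<-2\}$ the bracket exceeds $\chi'(2)-\chi'(-2)>0.9$. Therefore
$$\iint_{E_L}|\nabla u|^2\le2.3\,\pi L.\tag{11}$$

Choose $\rho_0>0$ and $K\ge2$ such that $u(\rho_0e^{i\theta})\ge-K$ for $|\theta|\le2\pi/5$. For these $\theta$ we have $\cos\theta>1/4$. So $u(\rho_1e^{i\theta})\le-L$ when $\rho_1=4e^{L/3}$.

For large $L$, on each of these rays,
$$\int_{\rho_0}^{\rho_1}\mathbf 1_{E_L}|\nabla u|\,d\rho\ge L-2-K .$$
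Apply Cauchy–Schwarz and integrate in $\theta$:
$$\iint_{E_L}|\nabla u|^2\ge\frac{4\pi}5\,\frac{(L-2-K)^2}{\log(\rho_1/\rho_0)}=(2.4+o(1))\,\pi L\qquad(L\to\infty).$$
This contradicts (11). ∎

**The upper bound in B(2).** Since $|f|\le\sqrt2|F|$ and $F(0)=0$, it suffices by the Schwarz lemma to bound $(1-|z|)^3|F(z)|$ uniformly over $\mathcal S$. We use a rescaling argument of Lohwater–Pommerenke and Zalcman type.

Suppose there is no such bound. After dilations $f(rq)/r$, we find $f_k\in\mathcal S$ with stems holomorphic near $\overline{\mathbb D}$ and
$$K_k=\max_{\overline{\mathbb D}}\,(1-|z|)^3|F_k(z)|\to\infty .$$
Let the maximum be attained at $z_k=(1-d_k)\omega_k$, where $|\omega_k|=1$, $0<d_k<1$ and $\operatorname{Im}z_k\ge0$. Put
$$\Phi_k(\zeta)=\frac{F_k(\omega_k(1-d_k\zeta))}{|F_k(z_k)|}\qquad\text{on }D_k=\{|\zeta-1/d_k|<1/d_k\}.$$
Let $\delta_k(\zeta)=\operatorname{dist}(\zeta,\partial D_k)$. Maximality and Lemma 2 give
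$$|\Phi_k(1)|=1,\qquad|\Phi_k|\le\delta_k^{-3},\qquad|Q(\Phi_k)|\le64e^{6\pi}K_k^{-2}\delta_k^{-6}.$$

Pass to a subsequence along which $d_k$ converges. Then $D_k$ tends to a domain $D\ni1$, which is either a disc or the right half-plane. By Montel's theorem we may assume that $\Phi_k\to\Phi$ locally uniformly on $D$. The limit satisfies $|\Phi(1)|=1$ and $Q(\Phi)=0$.

Let $\ell_k$ be the line in the $\zeta$-plane that corresponds to the real $z$-axis. Suppose infinitely many $\ell_k$ meet a fixed compact subset of $D$. Then $\Phi$ is $V$-valued on a segment, where $|\Phi|^2=Q(\Phi)=0$. This forces $\Phi\equiv0$, which is false.

So the lines $\ell_k$ leave every compact subset of $D$. Since $\ell_k$ contains the centre $1/d_k$, we conclude that $d_k\to0$. Thus $D$ is the half-plane, and $|\Phi|\le(\operatorname{Re}\zeta)^{-3}$. Moreover, each compact subset of $D$ corresponds to a subset of $\mathbb D^+$ for large $k$.

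Given $v\in V\setminus\{0\}$, put $c=2v/|v|^2$. Then
$$Q(\Phi_k-c)\to|c|^2(1-v\cdot\Phi).$$
The limit is not identically zero, because $\Phi(\zeta)\to0$ as $\zeta\to+\infty$. By Lemma 1 and conjugation symmetry, every function $Q(F_k-p)$ with $p\in V$ has at most one zero in $\mathbb D^+$. By Hurwitz's theorem, $1-v\cdot\Phi$ has at most one zero. Lemma 3 now gives $\Phi\equiv0$, a contradiction. This proves B(2).

**Compactness.** The stems of functions in $\mathcal S$ form a normal family by the bound just proved. Any limit is the stem of a normalized function. By Hurwitz's theorem it satisfies Lemma 1(iii), so that function belongs to $\mathcal S$.

## 7. Coefficients

The following lemma replaces the integral-mean estimate of Littlewood and Prawitz.

**Lemma 4.** *Let $f\in\mathcal S$ and $M(\rho)=\max_{|q|\le\rho}|f(q)|$. For every unit vector $\nu\in V$ and $0<r<1$,*
$$\int_0^{2\pi}|B(re^{i\theta})\cdot\nu|\,d\theta\le4\int_0^r\frac{M(\rho)}\rho\,d\rho .$$

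*Proof.* For real $s\ne0$ let $p_s=Q(F-s\nu)/s^2$. At each point $z$ we can factor
$$p_s=(1-w_1/s)(1-w_2/s),$$
where $w_1,w_2$ do not depend on $s$ and $w_1+w_2=2F\cdot\nu$.

We use the elementary formula
$$\int_0^\infty\log|1-w^2/s^2|\,ds=\pi|\operatorname{Im}w|.$$
The integral of the absolute value of this integrand is $O(|w|)$, which justifies the interchange of integrals below. The formula gives
$$\int_0^\infty\log|p_sp_{-s}|\,ds=\pi\big(|\operatorname{Im}w_1|+|\operatorname{Im}w_2|\big)\ge2\pi|B\cdot\nu|.\tag{12}$$

Let $n_s(\rho)$ be the number of zeros of $p_s$ in $|z|\le\rho$. By Lemma 1, $n_s(\rho)\le2$. By (3), $n_s(\rho)=0$ when $|s|>M(\rho)$. Average (12) over $|z|=r$ and apply Jensen's formula, noting that $p_s(0)=1$:
$$\int_0^{2\pi}|B\cdot\nu|\,d\theta\le\int_{\mathbb R}\int_0^r\frac{n_s(\rho)}\rho\,d\rho\,ds\le4\int_0^r\frac{M(\rho)}\rho\,d\rho .\qquad∎$$

Let $n\ge2$ and $a_n\ne0$. Take $\nu=a_n/|a_n|$ and $r=1-1/n$, so that $r^{-n}\le4$. By (2), Lemma 4 and B(2),
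$$|a_n|\le\frac4{\pi r^n}\int_0^r\frac{C\,d\rho}{(1-\rho)^3}\le\frac{8C}\pi\,n^2 .$$
After enlarging $C$, this completes the proof of Theorem B. ∎

## 8. Proof of Theorem C

**(a)** Let $g(q)=q^{-1}+\sqrt2\,\mathbf j+q\mathbf i$. This function is injective on $\mathbb B\setminus\{0\}$, because for $p\neq q$,
$$|q^{-1}-p^{-1}|=\frac{|q-p|}{|p||q|}>|q\mathbf i-p\mathbf i|.$$
Its stem $G$ has $Q(G)=(z+1/z)^2$, which does not vanish in $\mathbb D\setminus\{0\}$. Let $f$ be the function with stem
$$F=\frac G{Q(G)}=\frac{z+\sqrt2z^2\mathbf j+z^3\mathbf i}{(1+z^2)^2}.$$
Then $G=F/Q(F)$. By (3) and (9), for $x+iy\ne0$ the set $f(x+y\mathbb S)$ avoids $0$ and is the image of $g(x+y\mathbb S)$ under $c\mapsto c^*$.

Hence distinct spheres $x+y\mathbb S$ have disjoint images under $f$. For $y\ne0$ the image is not a single point, so $B(x+iy)\ne0$ and $f$ is injective on that sphere. Thus $f\in\mathcal S$.

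The regular product corresponds to the product of stems in $\mathbb H\otimes\mathbb C$. In that algebra $F^{-1}=z^{-1}-\sqrt2\,\mathbf j-z\mathbf i$. So $qf'*f^{-*}$ has stem
$$zF'F^{-1}=-zF\,(F^{-1})'=\frac{(1+\sqrt2z\mathbf j+z^2\mathbf i)(1+z^2\mathbf i)}{(1+z^2)^2}.$$
At $q=-r\mathbf j$ its value is
$$\frac{(1+\sqrt2r-r^2\mathbf i)(1-r^2\mathbf i)}{(1-r^2)^2},$$
whose modulus is at least $(1-r^2)^{-2}$.

**(b)** The map $t=2\arctan z$ takes $\mathbb D$ conformally onto $|\operatorname{Re}t|<\pi/2$. Let $h(q)=\sum q^nh_n$ have stem
$$H=2\cos2t+2\mathbf i\sin2t+\mathbf j\cos3t+\mathbf k\sin3t .$$
For $z\ne z'$ put $v=(t-t')/2$. Then
$$Q(H(z)-H(z'))=16\sin^22v+4\sin^23v=4\sin^2v\,(1+4\cos^2v)^2 .$$
Since $v\ne0$ and $|\operatorname{Re}v|<\pi/2$, we have $\sin v\ne0$ and $\operatorname{Re}\cos v>0$. So the right side is nonzero. By (1), $H(z)-H(z')$ lies in no kernel $\ker\pi_I$. Hence $h$ is injective on every slice.

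From $e^{it}=(1+iz)/(1-iz)$, the $n$th Taylor coefficients of $e^{2it}$ and $e^{3it}$ are $4ni^n$ and $(4n^2+2)i^n$ for $n\ge1$. Thus
$$|h_n|^2=64n^2+(4n^2+2)^2,\qquad|h_1|=10 .$$
The normalized function $f=(h-h_0)h_1^{-1}$ is injective on every slice, and
$$|a_n|=\tfrac1{10}\sqrt{64n^2+(4n^2+2)^2}>n\qquad(n\ge2),$$
because $4n^2+2>6n$.

Finally, $Q(H+\mathbf j)=6+2\cos3t$ has four zeros in $\mathbb D$. By Lemma 1, $f$ is not injective on $\mathbb B$. ∎
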